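# Pion-Nucleon Scattering beyond One Loop in BChPT × 1/N_c

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pion-baryon scattering is studied to all loop orders in baryon chiral perturbation theory combined with the $1/N_c$ expansion. The on-shell amplitude for $\pi B\to B'+(n_\pi-1)\pi$ is proved to be $\mathcal O(N_c^{1-n_\pi/2})$ at every loop order, including its non-analytic terms and its full dependence on the baryon mass splittings. In the $\xi$-expansion, where $p\sim1/N_c\sim\xi$, the $L$-loop contribution to $\pi N\to\pi N$ is shown to be exactly of order $\xi^L$. A one-loop calculation is therefore incomplete at next-to-next-to-leading order (NNLO). The missing two-loop term is obtained as convergent single and double integrals of explicit functions. This gives the complete amplitude through $\mathcal O(\xi^2)$, with seven real parameters.

## I. Introduction

At large $N_c$ the pion-baryon vertex grows as $\sqrt{N_c}$, while a baryon amplitude with $n_\pi$ pions must scale as $N_c^{1-n_\pi/2}$ [1]. The two facts are reconciled by cancellations that follow from spin-flavor symmetry [2,3]. Baryon chiral perturbation theory (BChPT) can be built around that symmetry, with the chiral and $1/N_c$ expansions linked in the $\xi$-expansion [4].

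Jayakodige and Goity [5] computed $\pi B\to\pi B'$ to one loop in this framework. They verified the cancellations for the ultraviolet (UV) divergences at generic $N_c$ and fitted the $\pi N$ partial waves. Other calculations with an explicit $\Delta$ also stop at one loop [6], although a two-loop result exists for the sigma term [7].

The cancellations have been established in several other cases. Lam and Liu [8] proved them for all tree amplitudes by means of multiple commutators, and left loop amplitudes as an open problem. Mass splittings were treated to all orders at tree level in Ref. [9]. The axial current was analyzed at one loop with splittings [10] and at two loops without them [11]. Semiclassical methods [12] sum the loops at leading order in $1/N_c$, using the commuting couplings of the large $N_c$ limit. Individual $L$-loop scattering diagrams, however, grow as $N_c^{L+1}$, so at finite $N_c$ their subleading terms must be controlled as well.

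This work has two aims. One is to solve the loop problem posed in Ref. [8], which extends the consistency check of Ref. [5] to complete amplitudes with any number of loops. The other is to complete the $\pi N$ amplitude at NNLO. The tools are the clothing transformation of Greenberg and Schweber [13] and the Chew-Low equation [14]. The latter is iterated in the way that gave the two-loop $\pi\pi$ amplitude [15].

Section II sets up the theory and its power counting, and Section III treats masses and couplings. Section IV contains the all-orders proof and the loop amplitudes. Section V assembles the NNLO result and Section VI concludes. Recoupling formulas, integrals and checks are in the appendices.

## II. BChPT × 1/N_c

### A. Hamiltonian

Two flavors, isospin symmetry and $M\equiv M_\pi>0$ are assumed. The baryons fill the symmetric representation of $SU(4)$, with generators $S^i,I^a,G^{ia}$. The leading order (LO) Lagrangian is [5]

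$$
\mathcal L_B^{(1)}=\mathbf B^\dagger\Big(iD_0+\mathring g_Au^{ia}G^{ia}-\frac{C_{\rm HF}}{N_c}\hat S^2+\frac{c_1N_c}{2\Lambda}\langle\chi_+\rangle\Big)\mathbf B ,\qquad F_\pi^2=\mathcal O(N_c). \tag{1}
$$

Let $\mathcal S$ be the algebra of polynomials in $S^i/N_c$, $I^a/N_c$, $G^{ia}/N_c$ and $1/N_c$, with coefficients independent of $N_c$. Its elements have bounded matrix elements, and the $SU(4)$ algebra gives $[\mathcal S,\mathcal S]\subset\mathcal S/N_c$. Three known facts will be used [3,16]:

i) A spin and isospin singlet in $\mathcal S$ reduces to a polynomial in $\hat S^2/N_c^2$ and $1/N_c$.

ii) A tensor in $\mathcal S$ of spin $J$ and isospin $I$ is $\mathcal O(N_c^{-|I-J|})$ between baryons of fixed spin.

iii) The ratios of the P-wave pion-baryon couplings are first corrected at relative order $1/N_c^2$.

Let $\mathfrak g$ be the space of finite sums of normal-ordered operators

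$$
N_c^{\,1-(l+l')/2}\int Q(k_1,\dots;k'_1,\dots)\;a^\dagger_{k_1}\cdots a^\dagger_{k_l}\,a_{k_1'}\cdots a_{k'_{l'}},\qquad Q\in\mathcal S, \tag{2}
$$

where $a_k$ annihilates a pion. Such a term is said to be of type $(l,l')$. It is called mesonic if it does not involve the baryon, in which case it conserves the pion momentum.

The space $\mathfrak g$ is closed under commutators. To see this, apply Wick's theorem to a product of two terms. A contribution with $c$ contractions has the form (2) times $N_c^{1-c}$, so it lies in $\mathfrak g$ if $c\ge1$. In a commutator the two contributions with $c=0$ combine into $[Q_1,Q_2]\in\mathcal S/N_c$, which removes the extra factor $N_c$.

The Hamiltonian is a formal series

$$
H=H_\pi+\sum_{j\ge1}V_j,\qquad V_j\in\mathfrak g . \tag{3}
$$

Here $H_\pi$ is the free pion Hamiltonian, and $j$ counts powers of $1/F_\pi$, $C_{\rm HF}$ and the higher order low energy constants (LECs). Eqn. (3) holds because each interaction is $N_c$ times an element of $\mathcal S$ times a function of $\pi/F_\pi$ and its derivatives. The Legendre transform preserves this form, since the canonical pion momentum is $\sqrt{N_c}$ times a function of the same variables. Normal ordering only adds powers of $1/N_c$.

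Higher order terms and counterterms are included with this standard scaling, their higher time derivatives being removed by the equations of motion. Recoil is included by adjoining to $\mathcal S$ the baryon operators $\vec p/N_c$ and $e^{i\vec k\cdot\vec r}$, whose commutators also carry a factor $1/N_c$.

### B. Power counting

Ref. [5] assigns an order to a loop from its analytic terms. Here the order is the scaling of the whole contribution when pion momenta, $M$ and $1/N_c$ are scaled together. NNLO means two orders beyond the leading amplitude.

A vertex with $n_v$ pions and chiral dimension $q_v$ scales as $N_c^{1-n_v/2-s_v}p^{q_v}$, where $s_v\ge0$ measures any further $1/N_c$ suppression. Consider a diagram for $\pi B\to\pi B'$ with $L$ loops, $V_B$ baryonic vertices and $V_M$ mesonic vertices. It has $V_B-1$ baryon propagators and $L+V_M$ pion propagators, and $\sum n_v=2(L+V_M+1)$. Its order is therefore $\xi^D$, with

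$$
D=L+\sum_v\nu_v,\qquad \nu_v=\begin{cases}q_v+s_v+n_v-2&\text{baryonic,}\\ q_v+s_v+n_v-4&\text{mesonic.}\end{cases} \tag{4}
$$

This counting applies outside the width of a resonance.

Spin-independent mass terms drop out. By parity, a one-pion vertex has an odd number of spatial derivatives. The vertices with $\nu_v=0$ are then the hyperfine term and the one-pion part of the $\mathring g_A$ term. By i) and iii), those with $\nu_v=1$ only shift the LO parameters. All others have $\nu_v\ge2$, including the Weinberg-Tomozawa, $c_1$ and recoil terms.

### C. The rotor limit

The vertices with $\nu_v=0$ define a static P-wave theory,

$$
H_P=H_\pi+\frac\Delta3\Big(\hat S^2-\frac34\Big)+X^{ia}\int_M^\infty d\omega\,\sqrt{\rho(\omega)}\,\big(a_{ia}+a_{ia}^\dagger\big),\qquad \rho=\frac{(\omega^2-M^2)^{3/2}}{12\pi^2}, \tag{5}
$$

with $\Delta=3C_{\rm HF}/N_c$ and $X^{ia}=\mathring g_AG^{ia}/F_\pi$. Baryons are labeled by their spin $B$, with $d_B=2B+1$. The states $N,\Delta,\Delta_5,\Delta_7$ have energies $E_B=0,\Delta,8\Delta/3,5\Delta$.

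The matrix element $\langle B'|X^{ia}|B\rangle$ is a product of spin and isospin Clebsch-Gordan coefficients times [5]

$$
e_{B'B}=g\,r_{B'B}\sqrt{\frac{d_B}{d_{B'}}},\qquad g=\frac{\mathring g_A(N_c+2)}{4F_\pi},\qquad r_{B'B}^2=1-\frac{(B-B')^2(B+B'+1)^2}{(N_c+2)^2}. \tag{6}
$$

The deviation of $r_{B'B}$ from 1 has $\nu_v=2$. Setting $r_{B'B}=1$ gives $X^{ia}=gR^{ia}$, where the $R^{ia}$ are the commuting entries of an orthogonal matrix. This is the rotor limit.

By Eqn. (4), the amplitude through $\mathcal O(\xi^2)$ consists of the rotor diagrams with up to two loops and the tree diagrams with one $\nu_v=2$ vertex.

## III. Baryon masses and pion couplings

### A. Masses to all orders

Call a term removable if it is of type $(l,0)$ with $l\ge1$, or mesonic of type $(l,1)$ with $l\ge2$, or the adjoint of one of these. Its energy transfer $\Omega=\sum\omega_k-\sum\omega_{k'}$ is independent of $N_c$. It never vanishes, because $M>0$ and a pion cannot decay into several pions.

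Construct $H'=e^WHe^{-W}$, with $W=\sum W_j$ anti-Hermitian, order by order. At order $j$,

$$
H_j'=[W_j,H_\pi]+\tilde V_j ,
$$

where $\tilde V_j$ is $V_j$ plus nested commutators of $W_1,\dots,W_{j-1}$ with terms of $H$. By induction $\tilde V_j\in\mathfrak g$. Take $W_j$ to be the removable part of $\tilde V_j$ with each kernel divided by its $\Omega$. Then $W_j\in\mathfrak g$, and $[W_j,H_\pi]$ cancels that part.

The mesonic $(1,1)$ terms are absorbed by using the physical pion mass in $H_\pi$. The result is

$$
H'=H_\pi+h+V',\qquad h\in N_c\,\mathcal S,\qquad V'\in\mathfrak g . \tag{7}
$$

Every term of $V'$ annihilates at least one pion, and every mesonic term at least two.

The states $|B\rangle$ without pions are thus exact eigenstates of $H'$, and $h$ is the exact mass operator. By i), $m_{B'}-m_B=\mathcal O(1/N_c)$ for fixed spins, at every order.

The wave function factor is a matrix element of $e^W$ itself, which is not built from commutators. Its growth with $N_c$, noted in Ref. [5], is therefore compatible with Eqn. (7).

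### B. One-loop shifts in the rotor limit

Let $\mathcal J(x)=\int d\omega\,\rho/(\omega+x)$, given in Appendix B, and let $O$ be the recoupling matrix of Appendix A. Second order perturbation theory gives

$$
\begin{aligned}
\delta E_B&=-\sum_ne_{Bn}^2\,\mathcal J(E_n-E_B)+\sum_ne_{Nn}^2\,\mathcal J(E_n),\qquad \zeta_B=\sum_ne_{Bn}^2\,\mathcal J'(E_n-E_B),\\
\delta e_{B'B}&=\tfrac12(\zeta_B+\zeta_{B'})\,e_{B'B}-\sum_{n,n'}e_{B'n'}e_{n'n}e_{Bn}\big(O^{nB'}_{n'B}\big)^2\,\frac{\mathcal J(x)-\mathcal J(x')}{x-x'},
\end{aligned} \tag{8}
$$

where $x=E_n-E_B$ and $x'=E_{n'}-E_{B'}$.

In the rotor limit the UV poles in Eqn. (8) only renormalize $\Delta$ and $g$ (Appendix B). Below, $\Delta$ and $g$ are the real $\overline{\rm MS}$ parameters and the shifts are the finite remainders.

## IV. Scattering amplitudes

### A. Large N_c consistency to all orders

Consider $\pi B\to B'+(n_\pi-1)\pi$ with fixed spins and with momenta independent of $N_c$. The kinematics is taken away from the poles, thresholds and other Landau singularities of the theory with degenerate baryons. Each Feynman integral is then smooth in the mass splittings.

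The clothing transformation leaves the S-matrix unchanged [13]. The amplitude is therefore given by the Born series

$$
-T=V'+V'\frac1{E-H_\pi-h+i0}V'+\cdots , \tag{9}
$$

which contains no self-energy insertions. Its dependence on $N_c$ follows in three steps.

First, draw a term of Eqn. (9) as a time-ordered graph and erase the baryon line. In each connected component, the earliest vertex annihilates a pion that no vertex has created. That pion must be the incoming one. Since there is only one incoming pion, the graph is connected. If it has $v$ vertices and $I_\pi$ internal lines, the prefactors in Eqn. (2) multiply to

$$
N_c^{\,v-I_\pi-n_\pi/2}=N_c^{\,1-n_\pi/2-\ell},\qquad \ell=I_\pi-v+1\ge0 . \tag{10}
$$

Second, the remaining spin-flavor factor lies in $\mathcal S$. If $Q\in\mathcal S$ is the factor to the right of an energy denominator, then $(h-m_B)Q|B\rangle=[h,Q]|B\rangle$ and $[h,Q]\in\mathcal S$. Expanding the denominator in $h-m_B$ thus produces only elements of $\mathcal S$, finitely many at each order. The on-shell momenta also depend on $m_{B'}-m_B$, and expanding in this difference gives further commutators with $h$. Hence $T\in N_c^{1-n_\pi/2}\mathcal S$ at every order in $1/F_\pi$, $C_{\rm HF}$ and the LECs.

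Third, the expansion in $C_{\rm HF}$ can be undone. The order in $1/F_\pi$ fixes the number of loops $L$. At fixed $L$ and fixed order in the other LECs, the amplitude is a finite sum. Each term is a spin-flavor factor, bounded by a power of $N_c$, times a smooth function of $C_{\rm HF}/N_c$. Expand these functions by Taylor's theorem. The Taylor polynomial of the sum is controlled by the second step. For high enough degree, the remainder is smaller than any prescribed power of $1/N_c$.

Together with ii), this proves that for every $L$ the spin-flavor component of rank $(J,I)$ obeys

$$
\boxed{\;\langle B'|T^{(L)}_{J,I}|B\rangle=\mathcal O\big(N_c^{\,1-n_\pi/2-|I-J|}\big).\;} \tag{11}
$$

The cancellations take place in the integrands, so the argument applies with any symmetry-preserving regulator independent of $N_c$. In dimensional regularization, Eqn. (11) holds separately for the UV poles and for the finite parts.

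### B. The leading term at L loops

Eqns. (4) and (11) are upper bounds. For $\pi N\to\pi N$ both are attained at every $L$, as the rotor limit shows. Write the amplitude of $H_P$ as $T^{ba}=k_2^jk_1^i\,t^{jb,ia}$.

Following the strong coupling theory [17], shift the pion field with

$$
W=-igR^{ia}\Pi_{ia},\qquad \Pi_{ia}=i\int d\omega\,\frac{\sqrt\rho}{\omega}\,(a^\dagger_{ia}-a_{ia}).
$$

The $R^{ia}$ commute with each other, and so do the $\Pi_{ia}$. The commutator series therefore terminates, and up to a constant

$$
e^WH_Pe^{-W}=H_\pi+\frac\Delta3(\vec S-\vec\Theta)^2,\qquad \Theta^k=g\,\epsilon^{kij}\Pi_{ia}R^{ja}. \tag{12}
$$

The part quadratic in the field is $\frac\kappa2\Pi\mathcal P\Pi$. Here $\kappa=\frac43g^2\Delta=\mathcal O(N_c^0)$, and $\mathcal P^{jb,ia}=\frac12(\delta^{ij}\delta^{ab}-R^{ja}R^{ib})$ is a projector.

Every vertex in Eqn. (12) carries a factor $\Delta$ and at most two pion legs. An $L$-loop diagram has $2L+2$ legs, so it vanishes at least as $\Delta^{L+1}$. That power comes from quadratic vertices alone, with $\Delta=0$ in the propagators.

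In this limit $R$ is constant in time. Closed rings of quadratic vertices do not depend on $R$ and only shift the common mass. The open chain gives

$$
t^{(L)}=-\frac{\kappa}{\omega^2}\,\big[-\kappa\chi(\omega)\big]^L\,\mathcal P+\mathcal O(g^{2L+2}\Delta^{L+2}), \tag{13}
$$

$$
\chi(\omega)=\int\frac{2\rho(\omega')\,d\omega'}{\omega'(\omega'^2-\omega^2-i0)}=\frac{(M^2-\omega^2-i0)^{3/2}-M^3}{12\pi\omega^2}.
$$

This is a rescattering series of the kind familiar from Ref. [17]. Its term with $L\geq1$ is $\mathcal O(N_c^0)$ and has a branch cut, so no counterterm or change of parameters removes it. Thus only the loops counted by $\ell$ in Eqn. (10) necessarily cost a power of $1/N_c$.

The $L$-loop rotor amplitude scales as $\xi^L$ up to logarithms, and Eqn. (13) shows that it does not vanish. The two-loop term is therefore of the same order as the Weinberg-Tomozawa term.

### C. LO and one-loop amplitudes

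Take $\Delta/M$ small enough that all baryons involved are stable. This restriction is removed in Appendix B. Let $c=(I,J)$ denote an s-channel and $E$ the total energy. The Chew-Low equation [14] for $H_P$ is

$$
t^c_{B'B}(E)=U^c_{B'B}(E+i0)+\sum_{c'}\mathcal C^{cc'}_{B'B}\,U^{c'}_{B'B}(E_B+E_{B'}-E), \tag{14}
$$

where $U_{B'B}(z)=\langle B'|X(H_P-z)^{-1}X|B\rangle$ is taken between physical states, and $\mathcal C$ is given in Appendix A. Inserting a complete set of states gives

$$
U^c_{B'B}(z)=\frac{\delta_{IJ}\,e_{JB'}e_{JB}}{E_J-z}+\sum_n\int d\omega\,\rho\,\frac{(t^{c\,*}_{nB'}\,t^c_{nB})(E_n+\omega)}{E_n+\omega-z}+\text{multi-pion terms}, \tag{15}
$$

with physical masses and couplings.

The pole terms give the tree amplitudes $\tau^c_{B'B}$. Channels are labeled by $2I\,2J$, and 31 equals 13. With $r=r_{N\Delta}$, $r'=r_{\Delta\Delta_5}$ and $y=g^2(1-r^2)=9\mathring g_A^2/16F_\pi^2$,

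$$
\begin{aligned}
\tau^{11}_{NN}&=4\tau^{13}_{NN}=-\frac89\Big[\frac yE+\frac{g^2r^2\Delta}{E(E+\Delta)}\Big],\qquad
\tau^{33}_{NN}=\frac{4y}{9E}-\frac{g^2r^2\Delta\,(5E+4\Delta)}{9E(E^2-\Delta^2)},\\
\tau^{11,13,33}_{\Delta N}&=\big(4\sqrt2,\,-2\sqrt5,\,-2\sqrt2\big)\frac{g^2r\Delta}{9E(E-\Delta)},\qquad
\tau^{33}_{\Delta_5N}=\frac{g^2rr'\Delta}{\sqrt3\,(E-\Delta)(E-\frac53\Delta)} .
\end{aligned} \tag{16}
$$

Apart from mass and coupling shifts, the sum of all one-loop $\mathring g_A^4$ diagrams is then given by Eqn. (14) with

$$
U_c^{(1)}(z)=\sum_B\int_M^\infty d\omega\,\rho(\omega)\,\frac{\big[\tau^c_{BN}(E_B+\omega)\big]^2}{E_B+\omega-z}. \tag{17}
$$

This holds for generic $N_c$ in dimensional regularization, and partial fractions reduce it to $\mathcal J$ and $\mathcal J'$. Its consistency is manifest, since $g^2\Delta=\mathcal O(N_c^0)$ and $y=\mathcal O(1/N_c)$. In the rotor limit $y=0$ and the integral converges.

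### D. Two-loop amplitude

From here on the rotor limit is taken. One subtraction is made at $z=0$, so the dispersive kernel becomes $w(\varepsilon)=z/[\varepsilon(\varepsilon-z)]$.

At order $g^6$ the continuum in Eqn. (15) has three parts:

i) The variation of Eqn. (17) under the shifts (8).

ii) The interference of $\tau$ with the dispersive part of the one-loop amplitude.

iii) The two-pion states.

Put $\varepsilon_1=E_B+\omega_1$ and $\varepsilon_2=E_{B'}+\omega_2$. By Eqns. (14) and (15), the real dispersive part of the one-loop $t^c_{BN}(\varepsilon_1)$ is

$$
\sum_{B'}\int d\omega_2\,\rho(\omega_2)\Big[{\rm P}\frac{(\tau^c_{BB'}\tau^c_{B'N})(\varepsilon_2)}{\varepsilon_2-\varepsilon_1}+\sum_{c'}\mathcal C^{cc'}_{BN}\frac{(\tau^{c'}_{BB'}\tau^{c'}_{B'N})(\varepsilon_2)}{\varepsilon_2+\omega_1}\Big].
$$

Part ii) follows by multiplying with $2\rho(\omega_1)w(\varepsilon_1)\tau^c_{BN}(\varepsilon_1)$, integrating over $\omega_1$ and summing over $B$. Symmetrizing the first term under $(B,\omega_1)\leftrightarrow(B',\omega_2)$ removes its singularity. The three parts add up to

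$$
\boxed{\begin{aligned}
U_c^{(2)}(z)={}&\delta\sum_B\int_M^\infty d\omega_1\,\rho(\omega_1)\,w(\varepsilon_1)\big[\tau^c_{BN}(\varepsilon_1)\big]^2\\
&+\int_M^\infty\! d\omega_1d\omega_2\,\rho(\omega_1)\rho(\omega_2)\Big[\sum_{B,B'}\Phi^c_{BB'}+\frac12\sum_{B,K,K'}w(\varepsilon_1+\omega_2)\big(\mathcal A^{KK'}_{cB}\big)^2\Big],
\end{aligned}} \tag{18}
$$

where

$$
\begin{aligned}
\Phi^c_{BB'}={}&\tau^c_{BN}(\varepsilon_1)\,\frac{w(\varepsilon_1)\tau^c_{BB'}(\varepsilon_2)-w(\varepsilon_2)\tau^c_{BB'}(\varepsilon_1)}{\varepsilon_2-\varepsilon_1}\,\tau^c_{B'N}(\varepsilon_2)\\
&+\frac{2w(\varepsilon_1)\,\tau^c_{BN}(\varepsilon_1)}{\varepsilon_2+\omega_1}\sum_{c'}\mathcal C^{cc'}_{BN}\,\tau^{c'}_{BB'}(\varepsilon_2)\,\tau^{c'}_{B'N}(\varepsilon_2).
\end{aligned} \tag{19}
$$

The symbol $\delta$ denotes the first variation under Eqn. (8). It acts on $\varepsilon_1$ and on all masses and couplings in the pole terms that define $\tau$. The $\pi N\to\pi\pi B$ tree amplitude $\mathcal A$ is given in Eqn. (A3). All sums are finite.

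Appendix B shows that the integrals converge in four dimensions. It also shows that they remain valid for $\Delta>M$ with $\Delta\to\Delta+i0$.

## V. πN → πN scattering at NNLO

It remains to add the tree diagrams with one $\nu_v=2$ vertex. In the center of mass frame they are of four kinds.

i) Mass terms and corrections to the couplings change only the positions and residues of the poles.

ii) Two-pion vertices give the Weinberg-Tomozawa term and the general crossing-symmetric polynomial of order $N_c^0p^2$.

iii) Recoil adds kinetic energies to the denominators. Galilean invariance also replaces $\vec k$ at a vertex by $\vec k-\omega(\vec p+\vec p\,')/2m_N$. The direct term acquires a factor $1+\omega/m_N$. The crossed term acquires a factor $1-\omega/m_N$, and its momenta become $\tilde k_{1,2}=\vec k_{1,2}+\omega(\vec k_1+\vec k_2)/m_N$. Dividing the two factors by $E_n\mp\omega$ leaves terms of kinds i) and ii).

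iv) One-pion vertices with $q_v=3$ multiply the pole terms by a combination of $M^2$ and $\omega^2$. The same division leaves terms of kinds i) and ii), and one proportional to $\omega[R^{jb},R^{ia}]=0$.

Let $P_c^{jb,ia}=P_J^{ji}P_I^{ba}$, with $P_{1/2}^{ji}=\sigma^j\sigma^i/3$ and $P^{ji}_{3/2}=\delta^{ji}-P^{ji}_{1/2}$, and likewise for isospin with Pauli matrices $\boldsymbol\tau^a$. With $\bar U_c=U_c^{(1)}+U_c^{(2)}$, the complete amplitude is

$$
\begin{aligned}
T^{ba}={}&\sum_{n=N,\Delta}\hat e_{nN}^2\left[\frac{k_2^jk_1^i\,P_{(n,n)}^{jb,ia}}{\hat E_n-\omega-\frac{k^2}{2m_N}}+\frac{\tilde k_2^j\tilde k_1^i\,P_{(n,n)}^{ia,jb}}{\hat E_n+\omega+\frac{k^2+2\vec k_1\cdot\vec k_2}{2m_N}}\right]\\
&+k_2^jk_1^i\sum_c\Big[P_c^{jb,ia}\,\bar U_c(\omega+i0)+P_c^{ia,jb}\,\bar U_c(-\omega)\Big]\\
&+\delta^{ab}\big(b_1M^2+b_2\omega^2+b_3\,\vec k_1\cdot\vec k_2\big)
+i\epsilon^{bad}\boldsymbol\tau^d\Big(\frac{\omega}{2F_\pi^2}+ib_4\,\vec\sigma\cdot(\vec k_2\times\vec k_1)\Big)+\mathcal O(\xi^3).
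\end{aligned} \tag{20}
$$

Hats denote physical pole parameters, with $\hat E_N=0$. Given $M$, $m_N$ and $F_\pi$, the free parameters are $\hat e_{NN}$, ${\rm Re}\,\hat e_{\Delta N}$, ${\rm Re}\,\hat E_\Delta$ and $b_1,\dots,b_4$. The first and third fix $g$ and $\Delta$ through Eqn. (8).

The imaginary parts of $\hat e_{\Delta N}$ and $\hat E_\Delta$ are not free. They are fixed order by order by the reality of $U^{33}_{NN}(z)$ for $z<0$.

The subtraction constants omitted from Eqn. (18) enter only through $b_3$ and $b_4$. These two parameters therefore depend on $M/\Delta$, which matters if the quark mass is varied.

Eqn. (13) indicates the size of successive loop orders. Using $g=3g_A/2F_\pi$ and the physical splitting, their ratio at threshold is

$$
\kappa\,[\chi(M)-\chi(0)]=\frac{g_A^2\,\Delta M}{8\pi F_\pi^2}\approx0.3 .
$$

This is only a rough estimate, since Eqn. (13) assumes $\Delta\ll M$.

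## VI. Summary and Conclusions

Pion-baryon scattering and pion production in BChPT × $1/N_c$ obey the large $N_c$ counting and the $I=J$ rule at every loop order. The clothing transformation uses only commutators, so it preserves the scaling of the Hamiltonian. After the transformation no further cancellation is needed.

In the $\xi$-expansion, a loop built from one-pion vertices costs a single power of $\xi$. The NNLO amplitude therefore requires two loops and is given by Eqn. (20). The remaining one-loop terms of Ref. [5] begin at $\mathcal O(\xi^3)$, where the three-loop rotor diagrams also enter.

The results hold order by order in perturbation theory, for one incoming pion and non-exceptional kinematics. Eqn. (20) has not been evaluated numerically or fitted, so its effect on the description of the phase shifts remains to be determined.

## Appendix A: Spin-flavor recoupling

Couple a spin $n$ to a first pion to form $B$, and then to a second pion to form $J$. In this basis the exchange of the two pions is the real symmetric orthogonal matrix

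$$
O^{nJ}_{B'B}=(-1)^{B+B'}\sqrt{d_Bd_{B'}}\begin{Bmatrix}1&n&B\\1&J&B'\end{Bmatrix}. \tag{A1}
$$

The values used in Eqn. (16) are:

| $(n,J)$ | $O^{nJ}_{NN}$ | $O^{nJ}_{\Delta N}$ | $O^{nJ}_{\Delta_5N}$ |
|---|---|---|---|
| $(\frac12,\frac12)$ | $-1/3$ | $-2\sqrt2/3$ | $0$ |
| $(\frac12,\frac32)$, $(\frac32,\frac12)$ | $2/3$ | $\sqrt5/3$ | $0$ |
| $(\frac32,\frac32)$ | $1/6$ | $\sqrt2/3$ | $\sqrt3/2$ |

In a crossed term with intermediate spin $J'$, reversing the two vertices gives a factor $(-1)^{B-B'}d_{J'}/\sqrt{d_Bd_{B'}}$. Projecting on $J$ gives $O^{J'J}_{B'B}$. Isospin contributes the same factors, so the signs cancel and

$$
\mathcal C^{cc'}_{B'B}=\frac{d_{I'}d_{J'}}{d_Bd_{B'}}\,O^{I'I}_{B'B}\,O^{J'J}_{B'B}. \tag{A2}
$$

For $\pi N\to\pi\pi B$, couple $B$ and pion 1 to spin $K$ and isospin $K'$, and let $E=E_B+\omega_1+\omega_2$. Suppose pion 2 is emitted before pion 1. The incoming pion is absorbed first, second or last, which gives the three terms of $\mathcal B$ below. Exchanging the final pions supplies the other three orderings:

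$$
\begin{aligned}
\mathcal A^{KK'}_{cB}={}&\mathcal B^{KK'}(\omega_1,\omega_2)+\sum_{\bar K,\bar K'}O^{BJ}_{K\bar K}O^{BI}_{K'\bar K'}\,\mathcal B^{\bar K\bar K'}(\omega_2,\omega_1),\\
\mathcal B^{KK'}={}&\frac{\delta_{KK'}\,e_{KB}}{E_K-E_B-\omega_1}\Big[\frac{\delta_{IJ}\,e_{JK}e_{JN}}{E_J-E}+\sum_n\frac{e_{Kn}e_{Nn}\,O^{nJ}_{KN}O^{nI}_{KN}}{E_n+\omega_2}\Big]\\
&+\sum_{n,n'}\frac{e_{Bn'}e_{nn'}e_{Nn}\;O^{nJ}_{KN}O^{nI}_{K'N}\,O^{n'K}_{Bn}O^{n'K'}_{Bn}}{(E_n+\omega_2)(E_{n'}+\omega_1+\omega_2)} .
\end{aligned} \tag{A3}
$$

## Appendix B: Loop integrals

### 1. One-loop renormalization

With $d=4-2\epsilon$ and $\lambda_\epsilon=1/\epsilon-\gamma_E+\log4\pi$, the basic integral is [5]

$$
\mathcal J(x)=\frac1{48\pi^2}\Big[x(3M^2-2x^2)\Big(\lambda_\epsilon-\log\frac{M^2}{\mu^2}\Big)+7xM^2-\frac{16}3x^3+4(M^2-x^2)^{3/2}\arccos\frac xM\Big].
$$

In the rotor limit, with $x=E_n-E_B$,

$$
\sum_n\frac{d_n}{d_B}\big(x,\;x^2,\;x^3\big)=\Big(2\Delta,\;\frac{\Delta^2}9(2d_B^2+10),\;\frac{\Delta^3}{27}(10d_B^2+14)\Big). \tag{B1}
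$$

Since $d_B^2=4B(B+1)+1$, the pole of $\delta E_B$ is proportional to $E_B$.

In the pole of $\delta e$, the $M^2$ terms cancel because the $R^{ia}$ commute. The remaining terms combine into $[Y^{jb},[Y^{jb},R^{ia}]]$, where $Y^{jb}=\frac\Delta3[\hat S^2,R^{jb}]$. As $Y$ is a first order differential operator on the group, this double commutator is a function of $R$. It has $J=I=1$, so it is a multiple of $R^{ia}$.

### 2. Convergence at two loops

In $d$ dimensions $\rho\propto(\omega^2-M^2)^{(d-1)/2}$. For $0<d<1$ all integrals converge, and Eqn. (15) holds without subtractions. Write $1/(\varepsilon-z)=w(\varepsilon)+1/\varepsilon$. The second term gives a constant, which is absorbed with its UV poles in $b_3$ and $b_4$. The first gives Eqn. (18), which must be continued to $d=4$.

At large energy $w=\mathcal O(E^{-2})$ and $\delta\tau=\mathcal O(E^{-1})$. Also $\tau=\mathcal O(E^{-2})$, because the coefficient of $1/E$ is $[R,R]=0$. The single integral in Eqn. (18) therefore converges.

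The amplitude $\mathcal A$ can be bounded using Eqn. (12). There each external pion carries the inverse of its energy. Each three-pion tree also has at least one energy denominator, equal to a pion energy up to a mass splitting. Hence $|\mathcal A|\le{\rm const}/(\omega_1^2\omega_2^2)$.

At $d=4$ the double integrand is thus bounded by ${\rm const}/[\omega_1\omega_2(\omega_1+\omega_2)]$, which is integrable. The same bounds give locally uniform convergence for $0<{\rm Re}\,d<9/2$. One may therefore set $d=4$ under the integrals.

### 3. Continuation to Δ > M

In time-ordered perturbation theory, $U_{NN}(z)$ has only denominators $E_n+\sum\omega_i$ and $E_n+\sum\omega_i-z$. For ${\rm Im}\,z>0$ or $z<0$, each order is therefore analytic in $\Delta$ near the whole positive axis.

In Eqns. (8), (17) and (18), the denominators independent of $z$ are sums of pion energies plus real multiples of $\Delta$. The apparent denominator $\varepsilon_2-\varepsilon_1$ cancels. None of them vanishes for ${\rm Im}\,\Delta>0$.

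By analytic continuation the formulas hold order by order for all $\Delta>0$, with $\Delta\to\Delta+i0$ taken before $z\to\omega+i0$. Eqn. (8) then gives the static width $\Gamma_\Delta=\pi g^2\rho(\Delta)$.

## Appendix C: Checks of the amplitudes

**One loop.** Only the elastic terms of Eqn. (17) diverge. Expanding them at large energy and adding the crossed term gives, in the channels $(11,13,33)$,

$$
t^{UV}=\frac{\lambda_\epsilon}{(4\pi)^2}\Big(\frac{\mathring g_A}{F_\pi}\Big)^4\Big[\frac{\omega}{48}(4,1,-2)+\frac{C_{\rm HF}(N_c-1)(N_c+5)}{72N_c}(4,-2,1)\Big].
$$

The first term equals the energy-dependent divergence found from the diagrams in Ref. [5]. The second is cancelled by the counterterms $f_{11}^{(1,2)}$ with the $\beta$ functions tabulated there.

**Two-pion amplitude.** Eqn. (12) requires $\mathcal A=\mathcal O(\Delta^2)$. For $B=\Delta_7$, in units $\Delta=3$ and with $s=\omega_1+\omega_2$, Eqn. (A3) gives

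$$
\frac{\mathcal B}{g^3}=\frac1{(s+12)(\omega_1+7)}-\frac1{(\omega_2+3)(\omega_1+7)}+\frac1{(\omega_2+3)(s+8)} .
$$

The term of zeroth order in the splittings vanishes. The first order term is $2(\omega_1-\omega_2)/(\omega_1\omega_2s^2)$, which cancels on symmetrization, as required.

**Two loops.** Let $\bar\chi=\chi-\chi(0)$. For small $\Delta$, the tree amplitude is $-\kappa\mathcal P/E^2$ and the dispersive one-loop amplitude is $\kappa^2\bar\chi\,\mathcal P/E^2$. Eqns. (8) and (B1) give $\delta\Delta=-\kappa\chi(0)\Delta$.

At order $\Delta^3$, after adding the crossed terms and up to constants, the first line of Eqn. (18) gives $-2\kappa^3\chi(0)\bar\chi\,\mathcal P/\omega^2$. The $\Phi$ term gives $-\kappa^3\bar\chi^2\mathcal P/\omega^2$. Their sum equals Eqn. (13) at $L=2$, apart from a term that belongs to the poles.

## References

[1] E. Witten, Nucl. Phys. B **160**, 57 (1979).

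[2] J.-L. Gervais and B. Sakita, Phys. Rev. Lett. **52**, 87 (1984); R. Dashen and A. V. Manohar, Phys. Lett. B **315**, 425 and 438 (1993).

[3] R. Dashen, E. Jenkins and A. V. Manohar, Phys. Rev. D **49**, 4713 (1994); **51**, 3697 (1995).

[4] A. Calle Cordón and J. L. Goity, arXiv:1210.2364.

[5] D. Jayakodige and J. L. Goity, arXiv:2506.05224.

[6] D.-L. Yao et al., arXiv:1603.03638; D. Siemens et al., arXiv:1610.08978; D. Siemens, arXiv:2001.03906.

[7] *Analytic chiral two-loop representation of the pion-nucleon sigma term*, arXiv:2612.08934.

[8] C. S. Lam and K. F. Liu, arXiv:hep-ph/9704235.

[9] R. Flores-Mendieta, C. P. Hofmann and E. Jenkins, arXiv:hep-ph/9911432.

[10] R. Flores-Mendieta, C. P. Hofmann, E. Jenkins and A. V. Manohar, arXiv:hep-ph/0001218.

[11] G. L. Keaton, Phys. Lett. B **372**, 150 (1996).

[12] P. B. Arnold and M. P. Mattis, Phys. Rev. Lett. **65**, 831 (1990); N. Dorey, J. Hughes and M. P. Mattis, arXiv:hep-ph/9406406; A. V. Manohar, arXiv:hep-ph/9407211.

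[13] O. W. Greenberg and S. S. Schweber, Nuovo Cimento **8**, 378 (1958); A. V. Shebeko and M. I. Shirokov, Phys. Part. Nucl. **32**, 15 (2001).

[14] G. F. Chew and F. E. Low, Phys. Rev. **101**, 1570 (1956).

[15] M. Knecht, B. Moussallam, J. Stern and N. H. Fuchs, Nucl. Phys. B **457**, 513 (1995).

[16] D. B. Kaplan and A. V. Manohar, Phys. Rev. C **56**, 76 (1997).

[17] W. Pauli and S. M. Dancoff, Phys. Rev. **62**, 85 (1942).
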